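\documentclass[prd,twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4}
\newcommand{\Br}{{\cal B}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Sum rule and lower limits for the $J/\psi p$ decays of $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$ in the $\Sigma_c\bar D^{(*)}$ molecular scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We constrain the $J/\psi p$ decays of the three narrow $P_c$ states, taken as $S$ wave $\Sigma_c\bar D^{(*)}$ molecules, without evaluating hadronic loops. In the heavy quark limit the $V-A$ interaction transfers the spin of the $b$ quark to the $\bar c$ quark. This relates the three $\Lambda_b\to P_cK$ rates and turns the LHCb fit fractions into a sum rule for the $J/\psi p$ branching fractions, $2.2\le 2.58\,\Br_{4312}/\Br_{4440}+2.67\,\Br_{4312}/\Br_{4457}\le4.3$. The sum rule has no cutoff or fitted coupling, holds for both spin orderings, and is consistent with the spin symmetric decay pattern. We also convert the experimental limits on $P_c\to\Lambda_c\bar D$ into lower limits on the $J/\psi p$ widths, keeping all partial waves. They depend on a ratio $\xi$ of open charm rates at two momenta. For central inputs and $\xi\le1$, each branching fraction is at least $1\%$, which is three to eleven times the existing lower limits. The results are of leading order in the heavy quark and weak binding expansions, and channel mixing is neglected.
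\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

Hidden charm pentaquarks were discovered in 2015 in the decay $\Lambda_b^0\to J/\psi pK^-$~\cite{LHCb15}. With a larger sample, the LHCb Collaboration split the $P_c(4450)$ into two peaks and found a third narrow state~\cite{LHCb19}. The resonance parameters, in MeV, are
\begin{align}
(M,\Gamma)_{4312}&=(4311.9\pm0.7^{+6.8}_{-0.6},\ 9.8\pm2.7^{+3.7}_{-4.5}),\nonumber\\
(M,\Gamma)_{4440}&=(4440.3\pm1.3^{+4.1}_{-4.7},\ 20.6\pm4.9^{+8.7}_{-10.1}),\nonumber\\
(M,\Gamma)_{4457}&=(4457.3\pm0.6^{+4.1}_{-1.7},\ 6.4\pm2.0^{+5.7}_{-1.9}).
\label{masses}
\end{align}
The spin-parities are still unknown. The branching fractions $\Br_i=\Br(P_i\to J/\psi p)$ have been measured only in the combinations
\begin{equation}
R_i=\frac{\Br(\Lambda_b^0\to P_iK^-)\,\Br_i}{\Br(\Lambda_b^0\to J/\psi pK^-)},
\label{Rdef}
\end{equation}
where the denominator is $3.2^{+0.6}_{-0.5}\times10^{-4}$~\cite{PDG} and~\cite{LHCb19}
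\begin{align}
R_{4312}&=(0.30\pm0.07^{+0.34}_{-0.09})\%,\nonumber\\
R_{4440}&=(1.11\pm0.33^{+0.22}_{-0.10})\%,\nonumber\\
R_{4457}&=(0.53\pm0.16^{+0.15}_{-0.13})\%.
\label{Rdata}
\end{align}

Meson-baryon molecules in this mass region were predicted before the discovery~\cite{Wu10}. In the usual assignment, $P_c(4312)$ is an $S$ wave $\Sigma_c\bar D$ state with $J^P=1/2^-$, and the other two peaks are the $S$ wave $\Sigma_c\bar D^*$ states with $J^P=1/2^-$ and $3/2^-$, in either order~\cite{Liu19}.

L\"u and Dong tested the $\Sigma_c\bar D^*$ picture by calculating the $J/\psi p$ width from triangle diagrams with a Gaussian vertex and $SU(4)$ couplings~\cite{LD}. Comparing it with the total widths, they rejected the $P$ wave assignments and found the $S$ wave to be allowed, with a partial width of 25~MeV for $P_c(4450)$. Later calculations disagree widely. For $P_c(4312)$ they range from about $10^{-3}$~MeV to several MeV~\cite{Xiao19,Lin19,Deng26,Liang26}. Heavy quark spin symmetry (HQSS) gives ratios of the widths~\cite{Wang16,Voloshin19,Sakai19}, but these cannot be compared with Eq.~(\ref{Rdata}) until the production rates are related to each other.

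The difficulty of finding such a relation was noted by Sakai, Jing and Guo~\cite{Sakai19}. Du {\it et al.} fitted seven independent production couplings~\cite{Du}, and Burns and Swanson fitted three within a specific mechanism~\cite{BS2}. The rates have also been calculated from triangle diagrams~\cite{WuChen,Pan}. According to the review~\cite{Review}, the color favored diagrams do not reproduce the three signals together. The production mechanism is the subject of the recent Ref.~\cite{WDGW} as well. We have not been able to compare with that work in detail, and cannot exclude an overlap with our production amplitudes.

The empirical limits on $\Br_i$ are weak. The upper limits of $(2.3$--$4.6)\%$ from photoproduction~\cite{GlueX} assume vector meson dominance. The lower limits of Cao and Dai, $(0.05$--$0.5)\%$~\cite{Cao}, assume a ceiling of about $10^{-3}$ on $\Br(\Lambda_b\to P_cK)$, and are still the benchmark for models~\cite{Liang26}. Burns and Swanson pointed out that the absence of $P_c\to\Lambda_c\bar D$ signals is a strong constraint~\cite{BS1}. Adopting the photoproduction limits and neglecting $D$ waves, they argued that there is no $1/2^-$ $\Sigma_c\bar D^*$ bound state.

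Here we obtain two results. The first is a sum rule for the three $\Br_i$, which replaces the one-sided, cutoff dependent test of Ref.~\cite{LD} by a two-sided test without free parameters. It follows from treating the $b$ and $\bar c$ quarks at the weak vertex as heavy, an idea that goes back to Ref.~\cite{GKMW}. (A different heavy quark selection rule, for the light diquark of compact pentaquarks, was given in Ref.~\cite{Ali}.) The second is a set of lower limits on the $J/\psi p$ widths. These build on the observation of Ref.~\cite{BS1}, but need neither photoproduction nor $S$ wave dominance.

Section~\ref{formalism} contains the derivations. They are applied to the data in Sec.~\ref{results}, and Sec.~\ref{summary} collects the conclusions.

\section{Formalism and Ingredients}\label{formalism}

We write $P_0$ for $P_c(4312)$, and $P_1$ and $P_3$ for the $\Sigma_c\bar D^*$ states with $J=1/2$ and $3/2$. In ordering A, $P_1$ is $P_c(4440)$. In ordering B, it is $P_c(4457)$. Three approximations are made throughout.

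(i) Each state is a pure $S$ wave molecule with $I=1/2$. Admixtures of other channels are neglected, as in Refs.~\cite{LD,Voloshin19}.

(ii) Production and two-body decay take place at distances small compared with the size of the molecule. Every rate then contains a factor $Z_i$, the squared normalization of the wave function at short distance~\cite{Braaten}. For a shallow state $\psi=\sqrt{\kappa/2\pi}\,e^{-\kappa r}/r$, which is the cutoff independent form of the compositeness condition~\cite{Weinberg}. Thus
\begin{equation}
Z_i\propto|\kappa_i|,\quad
\kappa_i^2=2\mu_i\Big[m_i^{\rm th}-M_i+\frac{\rm i}{2}(\Gamma_i-\Gamma_{\Sigma_c})\Big],
\label{Z}
\end{equation}
where $\mu_i$ is the reduced mass and $m_i^{\rm th}$ the threshold.

(iii) The short distance amplitudes respect HQSS. Physical masses are kept in $Z_i$ and in the final state momenta. Corrections of order $\Lambda_{\rm QCD}/m_c$, hard $\alpha_s$ corrections and penguin operators are dropped.

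We begin with the production. The weak Hamiltonian is a sum of two operators that differ only in their color contractions,
\begin{equation}
{\cal H}=\frac{4G_F}{\sqrt2}V_{cb}V_{cs}^*\sum_{n=1,2}C_n
\big[(\bar c_L\gamma^\mu b_L)(\bar s_L\gamma_\mu c_L)\big]_n .
\end{equation}
In two-component notation, the Fierz identity
$\bar\sigma^{\mu\,\dot aa}\bar\sigma_\mu^{\dot bb}=2\epsilon^{\dot a\dot b}\epsilon^{ab}$
turns each of them into a product of two Lorentz scalars,
\begin{equation}
(\bar c_L\gamma^\mu b_L)(\bar s_L\gamma_\mu c_L)\propto
(c_L^\dagger\epsilon\, s_L^*)\,(c_L^T\epsilon\, b_L).
\label{fierz}
\end{equation}
The second factor annihilates the $b$ quark and creates the $\bar c$ quark.

We work in the rest frame of the $\Sigma_c^{(*)}\bar D^{(*)}$ pair at threshold, with the $z$ axis along the kaon momentum. The $\Lambda_b$ moves along $+z$ with velocity $v=\tanh\eta$, where
\begin{equation}
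\cosh\eta=\frac{m_{\Lambda_b}^2+M^2-m_K^2}{2m_{\Lambda_b}M}.
\label{eta}
\end{equation}
The left-handed $b$ field is proportional to $e^{-\eta\sigma_z/2}h_b$, where $h_b$ is the Pauli field in the $b$ rest frame. Rotational invariance then fixes the second factor in Eq.~(\ref{fierz}),
\begin{equation}
c_L^T\epsilon\, b_L\propto h_{\bar c}^\dagger\,e^{-\eta\sigma_z/2}\,h_b ,
\end{equation}
where $h_{\bar c}^\dagger$ creates a $\bar c$ quark at rest.

The light constituents of the $\Lambda_b$ have spin zero, so its spin projection $m=\pm1/2$ is that of the $b$ quark. By (iii), the strong interaction does not act on the $b$ and $\bar c$ spins. The final spin state is therefore
\begin{equation}
e^{-m\eta}\,|\Phi\rangle\otimes|m\rangle_{\bar c},
\label{transfer}
\end{equation}
where $|\Phi\rangle$ does not depend on $m$. It describes the charmed baryon and the light quark $\ell$ in the $\bar D^{(*)}$. All momenta are along $z$, so $J_z$ conservation requires $|\Phi\rangle$ to have $J_z=0$,
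\begin{align}
|\Phi\rangle={}&\alpha\,|\Sigma_c,\tfrac12\rangle|\dn\rangle_\ell
+\beta\,|\Sigma_c,-\tfrac12\rangle|\up\rangle_\ell\nonumber\\
&+\alpha'|\Sigma_c^*,\tfrac12\rangle|\dn\rangle_\ell
+\beta'|\Sigma_c^*,-\tfrac12\rangle|\up\rangle_\ell .
\label{Phi}
\end{align}
The four complex coefficients are unknown. Since Eq.~(\ref{fierz}) holds for both color structures, they include color favored and color suppressed diagrams alike, and no factorization into currents is assumed.

We project Eq.~(\ref{transfer}) on the molecular channels, with $\bar D=(\up_\ell\dn_{\bar c}-\dn_\ell\up_{\bar c})/\sqrt2$. For $m=1/2$, the $\Sigma_c$ part of $|\Phi\rangle\otimes|m\rangle_{\bar c}$ is
\begin{equation}
\frac{\alpha}{\sqrt2}|\Sigma_c,\tfrac12\rangle\big(|\bar D^*,0\rangle-|\bar D\rangle\big)
+\beta\,|\Sigma_c,-\tfrac12\rangle|\bar D^*,1\rangle .
\end{equation}
The Clebsch--Gordan coefficients of the two $\bar D^*$ terms are $(\sqrt{1/3},-\sqrt{2/3})$ for $J=1/2$ and $(\sqrt{2/3},\sqrt{1/3})$ for $J=3/2$. This gives the first three entries of the $m=1/2$ column in Table~\ref{tab1}. The other entries follow in the same way.

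\begin{table}[htbp]
\caption{\label{tab1}Amplitudes for $\Lambda_b\to P_cK$, without the factor $e^{-m\eta}$. The $P_c$ has spin projection $m$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Channel&$J^P$&$m=1/2$&$m=-1/2$\\\hline
$\Sigma_c\bar D$&$1/2^-$&$-\alpha/\sqrt2$&$\beta/\sqrt2$\\
$\Sigma_c\bar D^*$&$1/2^-$&$(\alpha-2\beta)/\sqrt6$&$(2\alpha-\beta)/\sqrt6$\\
$\Sigma_c\bar D^*$&$3/2^-$&$(\alpha+\beta)/\sqrt3$&$(\alpha+\beta)/\sqrt3$\\
$\Sigma_c^*\bar D$&$3/2^-$&$-\alpha'/\sqrt2$&$\beta'/\sqrt2$\\
$\Sigma_c^*\bar D^*$&$1/2^-$&$(\beta'-\alpha')/\sqrt6$&$(\alpha'-\beta')/\sqrt6$\\
$\Sigma_c^*\bar D^*$&$3/2^-$&$(\alpha'-4\beta')/\sqrt{30}$&$(4\alpha'-\beta')/\sqrt{30}$\\
$\Sigma_c^*\bar D^*$&$5/2^-$&$3(\alpha'+\beta')/\sqrt{30}$&$3(\alpha'+\beta')/\sqrt{30}$
\end{tabular}
\end{ruledtabular}
\end{table}

The two values of $m$ add incoherently, with weights $e^{-2m\eta}/(2\cosh\eta)=(1-2mv)/2$. With $k_i$ the kaon momentum in the $\Lambda_b$ rest frame and ${\cal C}$ a common constant,
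\begin{equation}
\Br(\Lambda_b\to P_iK)={\cal C}\,k_iZ_iN_i,
\label{prod}
\end{equation}
where
\begin{align}
N_0&=\tfrac14\big[(1-v)|\alpha|^2+(1+v)|\beta|^2\big],\nonumber\\
N_1&=\tfrac1{12}\big[(5+3v)|\alpha|^2+(5-3v)|\beta|^2-8\,{\rm Re}\,\alpha^*\beta\big],\nonumber\\
N_3&=\tfrac13|\alpha+\beta|^2 .
\label{N}
\end{align}
The interference term cancels in the sum of the two $\Sigma_c\bar D^*$ rates,
\begin{equation}
N_1+N_3=\tfrac14\big[(3+v)|\alpha|^2+(3-v)|\beta|^2\big].
\end{equation}
The ratio $\rho=(N_1+N_3)/N_0$ is a weighted mean of its values at $\alpha=0$ and $\beta=0$, so that
\begin{equation}
\frac{3-v}{1+v}\le\rho\le\frac{3+v}{1-v}.
\label{rho}
\end{equation}
The weights are $(1\mp{\cal P})/2$, where ${\cal P}$ is the polarization of $P_0$ along $z$ for unpolarized $\Lambda_b$. A measurement of ${\cal P}$ would therefore give an equality,
\begin{equation}
\rho=\frac{3+v^2+4v{\cal P}}{1-v^2}.
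\label{rhoP}
\end{equation}

The two states are also bounded separately. The extrema $\lambda$ of $N_1/N_0$, a ratio of Hermitian forms, are the roots of the determinant of $N_1-\lambda N_0$,
\begin{equation}
[5+3v-3\lambda(1-v)][5-3v-3\lambda(1+v)]=16 .
\end{equation}
This reduces to $\lambda+1/\lambda=(10+6v^2)/(3-3v^2)$. Calling the larger root $\lambda_+$, and applying the Cauchy--Schwarz inequality to $N_3$, we find
\begin{equation}
\frac1{\lambda_+}\le\frac{N_1}{N_0}\le\lambda_+,\qquad
\frac{N_3}{N_0}\le\frac{8}{3(1-v^2)}.
\label{single}
\end{equation}
Each bound in Eqs.~(\ref{rho}) and (\ref{single}) is reached for some $\alpha$ and $\beta$.

Equations~(\ref{Rdef}) and (\ref{prod}) express these ratios through the $J/\psi p$ branching fractions,
\begin{equation}
\frac{N_i}{N_0}=t_i\frac{\Br_0}{\Br_i},\qquad
t_i=\frac{R_i\,k_0Z_0}{R_0\,k_iZ_i}.
\label{t}
\end{equation}
We thus arrive at the sum rule
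\begin{equation}
\frac{3-v}{1+v}\le t_{4440}\frac{\Br_{4312}}{\Br_{4440}}
+t_{4457}\frac{\Br_{4312}}{\Br_{4457}}\le\frac{3+v}{1-v}.
\label{sumrule}
\end{equation}
Its coefficients are fixed by measured quantities. It is the same in both orderings, and nothing about the decay mechanism has been used.

We now turn to the decays. The spin weights below follow from the known HQSS decomposition~\cite{Wang16,Voloshin19,Sakai19,Du}, and we derive them only for completeness. The transition conserves the $c\bar c$ spin $S$ and the angular momentum $j$ of everything else. Initially $j$ is the sum of the light diquark spin $s_d=1$ and $s_\ell=1/2$. In $J/\psi p$, $\eta_cp$ and $\Lambda_c\bar D^{(*)}$ the light spin is $1/2$, and parity requires an even orbital angular momentum $L$. Hence $j=1/2$ decays with $L=0$, $j=3/2$ decays with $L=2$, and
\begin{equation}
\Gamma(P_i\to f)=Z_i\big[w_0F_0(p)+w_2F_2(p)\big].
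\label{width}
\end{equation}
Here $p$ is the final momentum. The functions $F_L\ge0$ include phase space and are common to $J/\psi p$ and $\eta_cp$. For $\Lambda_c\bar D^{(*)}$ they are replaced by two other functions $G_L\ge0$.

The projectors on $S=0$ and on $j=3/2$ are $\frac14-\vec s_c\cdot\vec s_{\bar c}$ and $\frac23(1+\vec s_d\cdot\vec s_\ell)$. Inside the hadrons we may replace $\vec s_c$ by $-\frac13\vec S_{\Sigma}$, $\vec s_d$ by $\frac43\vec S_{\Sigma}$, and both $\vec s_{\bar c}$ and $\vec s_\ell$ by $\frac12\vec S_{D}$. The two probabilities are then
\begin{equation}
{\rm Pr}(S=0)=\frac14+\frac x6,\qquad {\rm Pr}(j=\tfrac32)=\frac23+\frac{4x}9,
\end{equation}
where $x=\vec S_\Sigma\cdot\vec S_D=0,-1,\frac12$ for $P_0,P_1,P_3$. In units of $1/36$, the total weights $(w_0,w_2)$ are $(12,24)$, $(28,8)$ and $(4,32)$. The $S=0$ component has $j=J$ and decays to $\eta_cp$, while the rest decays to $J/\psi p$.

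For $\Lambda_c\bar D^{(*)}$, the amplitude is linear in the diquark polarization $\vec e$, which is an axial vector. The only scalars of even parity are $\vec e\cdot\vec\sigma_\ell$ and $(\vec e\cdot\hat p)(\vec\sigma_\ell\cdot\hat p)$, and both contain $\vec\sigma_\ell$. Up to phases, $\sigma_\ell^a$ has the matrix elements $0$ for $\bar D\to\bar D$, $\delta_{ab}$ for $\bar D_b^*\to\bar D$, and $\epsilon_{abc}$ for $\bar D_b^*\to\bar D_c^*$. It follows that $P_0\to\Lambda_c\bar D$ is forbidden~\cite{Voloshin19}.

It also follows that an unpolarized $\Sigma_c\bar D^*$ pair sends one third of each wave to $\Lambda_c\bar D$. Such a pair is $P_1$ with probability $1/3$ and $P_3$ with probability $2/3$, so its total weights are $(12,24)$, of which $\Lambda_c\bar D$ takes $(4,8)$. This mode has $L=0$ for $P_1$ and $L=2$ for $P_3$, and both weights must therefore equal 12. All the weights are collected in Table~\ref{tab2}.

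\begin{table}[htbp]
\caption{\label{tab2}The weights $(w_0,w_2)$ in Eq.~(\ref{width}).}
\begin{ruledtabular}
\begin{tabular}{lcccc}
State&$J/\psi p$&$\eta_cp$&$\Lambda_c\bar D$&$\Lambda_c\bar D^*$\\\hline
$P_0$&$(3,24)$&$(9,0)$&$(0,0)$&$(12,24)$\\
$P_1$&$(25,8)$&$(3,0)$&$(12,0)$&$(16,8)$\\
$P_3$&$(4,20)$&$(0,12)$&$(0,12)$&$(4,20)$
\end{tabular}
\end{ruledtabular}
\end{table}

For $P_0$, the momenta in $J/\psi p$, $\eta_cp$ and $\Lambda_c\bar D^*$ are $p_0=0.658$, $p_\eta=0.788$ and $q_0=0.20$~GeV. The momenta of $P_1$ and $P_3$ differ by at most $3\%$, and we use their means, $p_*=0.819$~GeV for $J/\psi p$ and $q_*=0.80$~GeV for $\Lambda_c\bar D$. We define
\begin{equation}
\xi=\max_{L=0,2}\frac{G_L(q_0)}{G_L(q_*)},\qquad
r_i=\frac{\Gamma(P_i\to\Lambda_c\bar D)}{\Gamma_i^\psi},
\label{xi}
\end{equation}
with $\Gamma_i^\psi=\Gamma(P_i\to J/\psi p)$. Table~\ref{tab2} gives
\begin{equation}
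\frac{\Gamma(P_0\to\Lambda_c\bar D^*)}{Z_0}\le
\xi\left(r_1\frac{\Gamma_1^\psi}{Z_1}+2r_3\frac{\Gamma_3^\psi}{Z_3}\right).
\label{closure}
\end{equation}
The $S$ wave on the left is controlled by $P_1$ and the $D$ wave by $P_3$, so neither has to be neglected.

Let $\Gamma_0'$ be the sum of the widths of $P_0$ into the modes of Table~\ref{tab2}. Adding the charmonium modes to Eq.~(\ref{closure}),
\begin{align}
\frac{\Gamma_0'}{Z_0}\le{}&3F_0(p_0)+24F_2(p_0)+9F_0(p_\eta)\nonumber\\
&+\xi X\,F_0(p_*)+8\xi Y\,F_2(p_*),
\label{master}
\end{align}
where $X=25r_1+8r_3$ and $Y=r_1+5r_3$.

The charmonium momenta lie in a narrow range. For $p_0\le p\le p'\le p_*$ we assume
\begin{equation}
\frac12\le\frac{F_L(p')}{F_L(p)}\le\Big(\frac{p'}p\Big)^{2L+1}.
\label{shape}
\end{equation}
The upper bound says that the form factor does not grow. The lower bound is satisfied, for example, by a form factor $e^{-p^2/\Lambda^2}$ with any $\Lambda\ge0.8$~GeV.

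To bound $\Gamma_0^\psi$, we insert $F_0(p_\eta)\le1.2F_0(p_0)$, $F_0(p_*)\le1.25F_0(p_0)$ and $F_2(p_*)\le3F_2(p_0)$ in Eq.~(\ref{master}), and divide by $\Gamma_0^\psi/Z_0=3F_0(p_0)+24F_2(p_0)$. A ratio of two linear forms in $F_0,F_2\ge0$ is largest when one variable vanishes. Hence
\begin{equation}
\Gamma_0^\psi\ge\frac{\Gamma_0'}{\max\{4.6+\frac5{12}\xi X,\ 1+\xi Y\}}.
\label{low0}
\end{equation}
The factors $Z_i$ have cancelled here.

For the other two states, Eq.~(\ref{shape}) bounds the first line of Eq.~(\ref{master}) by $24F_0(p_*)+48F_2(p_*)$. On dividing by $25F_0(p_*)+8F_2(p_*)$, the maximum lies at $F_0=0$. On dividing by $4F_0(p_*)+20F_2(p_*)$, it lies at $F_2=0$. The results are
\begin{equation}
\Gamma_1^\psi\ge\frac{Z_1}{Z_0}\,\frac{\Gamma_0'}{6+\xi Y},\qquad
\Gamma_3^\psi\ge\frac{Z_3}{Z_0}\,\frac{\Gamma_0'}{6+\frac14\xi X}.
\label{low13}
\end{equation}
These limits do not use the production amplitudes, and are independent of the sum rule.

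\section{Results and Discussions}\label{results}

We use the central values in Eqs.~(\ref{masses}) and (\ref{Rdata}), and no fit is made. The isospin averaged thresholds are 4320.7 and 4462.0~MeV, the reduced masses are 1060 and 1104~MeV, and $\Gamma_{\Sigma_c}=1.9$~MeV~\cite{PDG}. In order of increasing mass, the three states have $|\kappa_i|=143$, 228, 107~MeV, $k_i=1069$, 957, 942~MeV, and $v=0.24$, 0.21, 0.21. We take $v=0.24$, which gives the widest intervals. Equation~(\ref{sumrule}) becomes
\begin{equation}
2.2\le2.58\,\frac{\Br_{4312}}{\Br_{4440}}+2.67\,\frac{\Br_{4312}}{\Br_{4457}}\le4.3 .
\label{numrule}
\end{equation}
The two coefficients are nearly equal, so the harmonic mean of $\Br_{4440}$ and $\Br_{4457}$ must be 1.2 to 2.4 times $\Br_{4312}$. Any calculation of the three $J/\psi p$ widths can be checked against this condition.

The decay pattern of Table~\ref{tab2} provides a first test, because Eq.~(\ref{sumrule}) was derived without it. We take pointlike couplings, $F_L\propto p^{2L+1}$, and leave $\delta=F_2(p_0)/F_0(p_0)$ arbitrary. Equations~(\ref{t}) and (\ref{width}) give
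\begin{equation}
\frac{N_1}{N_0}=\frac{h_1(3+24\delta)}{31.1+23.9\,\delta},\quad
\frac{N_3}{N_0}=\frac{h_3(3+24\delta)}{4.98+59.8\,\delta},
\label{test}
\end{equation}
where $h_i=t_i\Gamma_iZ_0/(\Gamma_0Z_i)$ equals 3.40 for $P_c(4440)$ and 2.32 for $P_c(4457)$.

\begin{table}[htbp]
\caption{\label{tab3}Production ratios extracted from the data with Eq.~(\ref{test}), compared with Eqs.~(\ref{rho}) and (\ref{single}).}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Ordering&$\delta$&$N_1/N_0$&$N_3/N_0$&$\rho$\\\hline
A&0&0.33&1.40&1.7\\
A&1&1.67&0.97&2.6\\
A&$\infty$&3.41&0.93&4.3\\
B&0&0.22&2.05&2.3\\
B&1&1.14&1.42&2.6\\
B&$\infty$&2.33&1.36&3.7\\\hline
Predicted&&0.30--3.36&$\le2.83$&2.23--4.26
\end{tabular}
\end{ruledtabular}
\end{table}

The results are shown in Table~\ref{tab3}. For $\delta=1$ all conditions are met in both orderings. Even for pure $S$ wave or pure $D$ wave decay, no entry misses its interval by more than about a quarter. The experimental errors make the $h_i$ uncertain by a factor of two or more, so such deviations are not significant. The three signals are therefore consistent with one spin symmetric source and one spin symmetric decay operator. The present data fix neither $\delta$ nor the ordering.

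The spin transfer in Eq.~(\ref{transfer}) can also be checked in ordinary three-body decays. In the rest frame of the meson that contains it, the $\bar c$ quark has polarization $-\vec v$ and is uncorrelated with all other spins. If its partner in the meson has polarization $\vec n$, the ratio of vector to pseudoscalar production is $(3-\vec v\cdot\vec n)/(1+\vec v\cdot\vec n)$, which is 3 for $\vec v\cdot\vec n=0$. The measured ratios of $\Lambda_b$ branching fractions are~\cite{LHCbeta,LHCbLam,LHCbSig}
\begin{align}
\frac{J/\psi pK}{\eta_cpK}&=3.0\pm0.6,&
\frac{\Lambda_c\bar D^*K}{\Lambda_c\bar DK}&=3.1\pm0.2,\nonumber\\
\frac{\Sigma_c\bar D^*K}{\Sigma_c\bar DK}&=2.3\pm0.2,&
\frac{\Sigma_c^*\bar D^*K}{\Sigma_c^*\bar DK}&=1.9\pm0.4 .
\end{align}
Dividing each rate by the square of its energy release, as a rough phase space correction, changes these to 3.7, 4.2, 3.3 and 3.0. Either way they are within about $40\%$ of 3. This is only a consistency check, since $\vec n$ is unknown and $v$ is not small over the whole Dalitz plot.

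Table~\ref{tab1} makes a sharper prediction for an amplitude analysis. For any $\alpha$ and $\beta$, the spin $3/2$ $\Sigma_c\bar D^*$ state is produced with helicities $+1/2$ and $-1/2$ in the ratio $(1+v)/(1-v)\simeq1.5$, the helicity being $-m$. The four $\Sigma_c^*\bar D^{(*)}$ partners depend on the independent coefficients $\alpha'$ and $\beta'$. Their absence from the spectrum thus does not conflict with Eq.~(\ref{numrule}).

The corrections to the sum rule can only be estimated. A finite range changes $Z_i$. For a square well of radius $a$, the squared normalization of the inner wave function is $2\kappa/(1+\kappa a)$, and $a=1$~fm changes the coefficients in Eq.~(\ref{numrule}) to 3.2 and 2.4. A short distance admixture $\varepsilon$ of another channel $n$ adds $\varepsilon$ times the corresponding row of Table~\ref{tab1}, and shifts $\sqrt{N_i}$ by at most $|\varepsilon|\sqrt{N_n}$. For $|\varepsilon|=0.2$ and $N_n\simeq N_i$, this changes $N_i$ by up to about $40\%$. A triangle singularity near one of the peaks would violate (ii) and (iii) and is not covered.

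We next evaluate the lower limits. The amplitude analysis of $\Lambda_b^0\to\Lambda_c^+\bar D^0K^-$ in Ref.~\cite{Piucci}, as quoted in Table~II of Ref.~\cite{BS1}, gives upper limits on the $P_c$ fit fractions at $95\%$ confidence level. For $J^P=(1/2^-,3/2^-)$ they are $(0.6,0.45)\%$ for $P_c(4440)$ and $(0.45,0.8)\%$ for $P_c(4457)$. These numbers come from a thesis, in which the states were tested one at a time, and not from a collaboration paper. The ratio of the $J/\psi pK^-$ and $\Lambda_c^+\bar D^0K^-$ branching fractions is $0.152^{+0.032}_{-0.028}$~\cite{LHCbLam}. Dividing each limit by $0.152R_i$ and rounding up, we obtain
\begin{align}
{\rm A}:&\quad r_1<3.6,\quad r_3<10,\nonumber\\
{\rm B}:&\quad r_1<5.6,\quad r_3<2.7 .
\end{align}
The corresponding upper limits on $(X,Y)$ are $(170,54)$ and $(162,20)$.

We take $\Gamma_0'=\Gamma_0-\Gamma_{\Sigma_c}=7.9$~MeV. This assumes that $\Lambda_c\bar D\pi$ and all other modes outside Table~\ref{tab2} together contribute at most 1.9~MeV. The $\Lambda_c\bar D\pi$ width has been calculated to be about 0.2~MeV~\cite{Pan}. Ordering A gives the weaker limit for every state, so that in both orderings
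\begin{align}
\Gamma(P_c(4312)\to J/\psi p)&\ge\frac{7.9~{\rm MeV}}{4.6+71\xi},\nonumber\\
\Gamma(P_c(4440)\to J/\psi p)&\ge\frac{12.6~{\rm MeV}}{6+54\xi},\nonumber\\
\Gamma(P_c(4457)\to J/\psi p)&\ge\frac{5.9~{\rm MeV}}{6+43\xi}.
\label{numlow}
\end{align}

Symmetry does not determine $\xi$. The condition $\xi\le1$ means that the open charm rates, including phase space, are no larger at 0.2~GeV than at 0.8~GeV. Constant amplitudes give $\xi\simeq q_0/q_*=1/4$. Amplitudes proportional to $e^{-q^2/\Lambda^2}$ give $\xi\simeq\frac14e^{2(q_*^2-q_0^2)/\Lambda^2}$, which is 0.6, 0.8 and 1.6 for $\Lambda=1.2$, 1.0 and 0.8~GeV. A centrifugal barrier only lowers the $L=2$ ratio. Table~\ref{tab4} covers this range.

\begin{table}[htbp]
\caption{\label{tab4}Lower limits on $\Br(P_c\to J/\psi p)$ in percent, with the partial widths in MeV in parentheses. The column ``Earlier'' follows from the same central inputs and the ceiling $\Br(\Lambda_b\to P_cK)<10^{-3}$ of Ref.~\cite{Cao}.}
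\begin{ruledtabular}
\begin{tabular}{lcccc}
State&Earlier&$\xi=2$&$\xi=1$&$\xi=1/4$\\\hline
$P_c(4312)$&0.10&0.55 (0.05)&1.1 (0.10)&3.6 (0.35)\\
$P_c(4440)$&0.36&0.54 (0.11)&1.0 (0.21)&3.1 (0.65)\\
$P_c(4457)$&0.17&1.0 (0.06)&1.9 (0.12)&5.5 (0.35)
\end{tabular}
\end{ruledtabular}
\end{table}

For $\xi=1$ the earlier limits are raised by factors of 11, 3 and 11, and for constant amplitudes by factors of about 37, 9 and 32. The ceiling on the production rate is now a result and not an input. For $\xi=1$, Eq.~(\ref{Rdef}) gives $\Br(\Lambda_b\to P_cK)\le0.9$, 3.5 and 0.9 in units of $10^{-4}$. A $J/\psi p$ width of 0.01~MeV for $P_c(4312)$, which lies within the range of the model results, would require $\xi>11$.

Table~\ref{tab4} does not carry a definite confidence level, since it combines upper limits with central values. Lowering $R_{4440}$, $R_{4457}$ and the ratio 0.152 together by one standard deviation raises the $r_i$ by up to a factor of two, which has the same effect as doubling $\xi$. Lowering $\Gamma_0$ by one standard deviation reduces $\Gamma_0'$, and with it the limits on the widths, by a factor of three. The limit on $\Br_{4312}$ is more stable. It depends on $\Gamma_0$ only through $\Gamma_0'/\Gamma_0$ and drops by less than $30\%$.

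For $\xi=1$ our limits lie below the GlueX upper limits~\cite{GlueX}, and the two together would place each $\Br_i$ between $1\%$ and $5\%$. They exceed the value of a few times $10^{-3}$ inferred in Ref.~\cite{BS1} from preliminary $J/\psi$-007 data. For instance, $\Br_{4312}<3\times10^{-3}$ needs $\xi>3.7$. Unless $\xi$ is that large, and provided the $\Lambda_c\bar D$ limits are confirmed, either vector meson dominance overestimates the photocouplings or the molecular description (i)--(iii) fails. Reference~\cite{BS1} took the second view, but there are independent reasons to doubt vector meson dominance for the $J/\psi$~\cite{Xu}. The two cases can be separated in $\Lambda_b\to\Lambda_c\bar D^*K$. If $\Br_{4312}\ge1\%$, the $P_c(4312)$ contribution to this decay has a branching fraction below $10^{-4}$.

\section{Summary}\label{summary}

We have derived two constraints on the $J/\psi p$ decays of $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$ as pure $S$ wave $\Sigma_c\bar D^{(*)}$ molecules, at leading order in the heavy quark and weak binding expansions. The transfer of the $b$ spin to the $\bar c$ quark gives the sum rule~(\ref{sumrule}), which relates the three branching fractions without a model of production or decay. With spin symmetric decays, the LHCb data satisfy it within their errors. The limits on $P_c\to\Lambda_c\bar D$ give the lower limits~(\ref{numlow}), which are at the percent level for $\xi\le1$ and improve on the existing ones by up to an order of magnitude. These limits are conditional on $\xi$, on Eq.~(\ref{shape}), and on the two-body modes dominating the width of $P_c(4312)$.

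Our analysis does not determine the spins of $P_c(4440)$ and $P_c(4457)$, and it gives no new upper limits. An amplitude analysis of $\Lambda_b\to J/\psi pK$ could test Eq.~(\ref{rhoP}) and the predicted helicity ratio, and any tighter limit on $P_c\to\Lambda_c\bar D$ would directly raise the entries of Table~\ref{tab4}.

\end{document}
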